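\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\title[Fra\"iss\'e Limits of Arbitrary Size]{Fra\"iss\'e Limits of Arbitrary Size via Class Symmetric Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFA}{\mathrm{ZFA}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\SSS}{\mathcal S}
\newcommand{\one}{\mathsf 1}
\newcommand{\res}{{\upharpoonright}}

\theoremstyle{definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
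\newtheorem{corollary}[fact]{Corollary}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{question}[fact]{Question}
\newtheorem{definition}[fact]{Definition}

\begin{document}

\begin{abstract}
Over an arbitrary model of G\"odel-Bernays set theory without choice, we construct a tame class symmetric system that forces Fra\"iss\'e's theorem for amalgamation classes of every size, with limits that have only the unavoidable subsets. This principle holds exactly if every universe with atoms over the given pure sets is, up to any rank, already represented by pure sets. It is $\Pi_2$-conservative over $\ZF$. In particular, it is consistent with $\ZF$ that every complete theory with dense isolated types has an atomic model, although countable choice refutes this.
\end{abstract}

\maketitle

\section{Introduction and Basic Definitions}

Class symmetric systems are the standard tool for making a failure of choice occur everywhere at once. In the Morris model (\cite{Morris}, see also \cite{KMorris}), every ordinal is an image of the powerset of a countable union of countable sets. In a model of Karagila \cite{KIterated}, every partial order embeds into the cardinals, and every set is an image of a Dedekind-finite set. We isolate one axiom that yields \emph{all} counterexamples of bounded rank that can be built using atoms, with arbitrary sets as parameters. Using the framework of Holy, Palmer and Schilhan \cite{HPS}, we show that it can be forced over every model of set theory, whether or not that model satisfies choice. The axiom is a strong form of Fra\"iss\'e's theorem, with the countability assumption removed.

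Languages are arbitrary sets, which need not be well-orderable. The \emph{type} $\tp(\bar a)$ of a finite tuple in a relational structure is the set of atomic formulas, including equalities, that it satisfies.

\begin{definition}
Let $K$ be a class of finite structures in a relational language without nullary symbols. Assume that $K$ is closed under isomorphism and substructures, and has a nonempty member. A \emph{type of $K$} is the type of a tuple in a member of $K$.
\begin{itemize}
\item $K$ is an \emph{amalgamation class} if any two types of $K$ that agree on their common variables (if any) are restrictions of a single type of $K$.\footnote{This is joint embedding together with the usual, not necessarily disjoint, amalgamation property. We identify $K$ with the set of its types, together with its language.}
\item A structure $A$ is a \emph{limit} of $K$ if its finite substructures are in $K$, and whenever $w(\bar x,y)$ is a type of $K$ extending $\tp(\bar a)$, there is $b\in A$ with $\tp(\bar a,b)=w$.
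\item $A$ is \emph{tight} if for every $Z\subseteq A$ there is a finite tuple $\bar a$ such that whether $b\in Z$ depends only on $\tp(\bar a,b)$.
\end{itemize}
The \emph{Fra\"iss\'e principle} $\FP$ states that every amalgamation class has a tight limit.
\end{definition}

For two limits of the same class, the pairs of tuples of equal type form a back-and-forth system. We write $\GB$ for G\"odel-Bernays set theory without choice, and $\GB^-$ for $\GB$ without the powerset axiom. Our main result is the following.

\begin{theorem}\label{th:main}
($\GB$) Let $\QQ$ be an atomless set forcing. There is a tame class symmetric system $\SSS$ with the following properties.
\begin{enumerate}
\item $\SSS$ forces $\FP$.
\item In any $\SSS$-generic extension, every subset of a ground model set belongs to a generic extension of the ground model by a finite power of $\QQ$.
\end{enumerate}
\end{theorem}

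Thus Cohen reals suffice to generate all the new sets of ordinals. With a different choice of $\QQ$, we will see that $\FP$ has no local consequences at all.

\begin{theorem}\label{th:cons}
$\ZF+\FP$ is $\Pi_2$-conservative over $\ZF$.
\end{theorem}

The next result determines the strength of $\FP$. For a set $A$ of atoms, let $R_0(A)=A$ and $R_{\beta+1}(A)=A\cup\mathcal P(R_\beta(A))$, with unions at limits. For a pure set $B$, let $R_\gamma[B]$ be the same hierarchy with the elements of $B$ tagged so as to act as atoms. We identify pure sets of rank less than $\gamma$ with their copies in $R_\gamma[B]$.

\begin{theorem}\label{th:atoms}
For a countable transitive model $M$ of $\ZF$, the following are equivalent.
\begin{enumerate}
\item $M\models\FP$.
\item Let $W$ be any transitive model of $\ZFA$ whose class of pure sets is $M$, let $A$ be its set of atoms, and let $\gamma>0$ be an ordinal of $M$. Then there is $B\in M$ such that $R_\gamma(A)^W$ and $R_\gamma[B]^M$ satisfy the same sentences with pure parameters.
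\end{enumerate}
\end{theorem}

The Jech-Sochor theorem \cite[Theorem 6.1]{Jech} reproduces a bounded part of one permutation model by passing to an extension. Under $\FP$, no extension is ever needed, and $W$ need not be a permutation model.

There is also a consequence in model theory. In $\ZFC$, a complete theory with dense isolated types has an atomic model if its language has size at most $\aleph_1$, and this fails from $\aleph_2$ on (see \cite{Knight,LS}). We show in Section \ref{sec:atomic} that the unrestricted statement is refuted by countable choice, but follows from $\FP$.

The closest earlier work is \cite{KIterated}, which starts from a model of $\ZFC$, uses increasingly closed forcing, and produces symmetric copies of structures that exist at some stage of an iteration. In our setting, neither the closed forcing nor the structures need to exist. In place of closure, we use the tower of generic subsets due to Monro \cite{Monro}. The idea of continuing this tower through limit stages by means of a tree is taken from Hayut and Shani \cite{HaSh}. In place of the structures, our conditions carry names for complete types. The connection between Fra\"iss\'e classes and permutation models is classical (see \cite{Truss}). The proof of Theorem \ref{th:atoms} draws on Shani's use of Scott invariants in symmetric models \cite{Shani} and on Hall's analysis of models with atoms by forcing \cite{Hall}.

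\medskip

We follow the terminology of \cite{HPS} for class symmetric systems $\SSS=\langle\PP,\G,\F\rangle$. In particular, $\HS$ is the class of hereditarily symmetric set names, $X^\bullet=X\times\{\one\}$, and a filter is $\SSS$-generic if it meets all symmetric dense classes. We need two further notions.
\begin{itemize}
\item $\SSS$ is \emph{stratified} if every set of conditions is contained in a symmetric set of conditions.
\item A sequence $\langle D_i\mid i\in I\rangle$ of classes, indexed by a set $I\subseteq\HS$, is \emph{symmetric} if $I^\bullet$ is symmetric and there is $H\in\F$ with $\pi[D_i]=D_{\pi(i)}$ for all $\pi\in H$ and $i\in I$. The system $\SSS$ is \emph{combinatorially pretame} if for each such sequence of dense classes, densely many $q$ admit a set $\langle d_i\mid i\in I\rangle$ with each $d_i\subseteq D_i$ predense below $q$.
\end{itemize}

\begin{fact}[\cite{HPS}]\label{fact:hps}
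A stratified, combinatorially pretame system admits forcing relations, which satisfy the symmetry lemma and the truth lemma, and it preserves $\GB^-$.
\end{fact}

Such a system is \emph{tame} if it also preserves the powerset axiom. When convenient, we argue with generic filters over a countable transitive ground model. As usual, these arguments translate into proofs in $\GB$ about the forcing relation.

\section{The Symmetric System}

In this section, we define the system for Theorem \ref{th:main}. Fix an atomless forcing $\QQ$, which we may assume to have a weakest element.

\begin{definition}
\begin{itemize}
\item For $\alpha\ge1$, let $T_\alpha$ be the set of functions $t\colon\alpha\to\omega$ with only finitely many nonzero values. These are the \emph{nodes} of height $\alpha$.
\item For $\beta\ge1$, fix a copy of $\omega$, whose elements are the \emph{markers} of height $\beta+1$. These copies are disjoint from each other and from the nodes.
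\item An \emph{index} is a node or a marker. $I_\alpha$ is the set of indices of height at most $\alpha$. In particular, $I_0=\emptyset$.
\item For a finite set $e$ of indices, $\cl(e)$ consists of $e$ and all nonempty initial segments of nodes in $e$. Sets of the form $\cl(e)$ are called \emph{domains}.
\end{itemize}
\end{definition}

Suppose that $s$ is a node or the empty function, with $\dom s=\beta$, and that $m,n<\omega$. The \emph{swap} $\tau_{s,m,n}$ exchanges the values $m$ and $n$ in coordinate $\beta$ of every node that properly extends $s$, and fixes all other indices. Let $\G$ be the group generated by all swaps and all transpositions of two markers of equal height. It is parametrized by finite words. Its elements preserve heights and commute with restriction of nodes. Let $\F$ be the normal filter generated by the pointwise stabilizers $\fix(e)$ of finite sets $e$ of indices. Note that $\fix(e)=\fix(\cl(e))$. We say that $e$, or $\cl(e)$, \emph{supports} whatever is fixed by this group.

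The \emph{sum} of a nonempty set of amalgamation classes has the disjoint union of their languages, and a further unary predicate for each summand. Its members are the finite disjoint unions of members of distinct summands, marked by these predicates. Amalgamating separately in the finitely many summands involved shows that the sum is an amalgamation class. The part of a tight limit of the sum that is marked by a summand is a tight limit of that summand.

We define sets of conditions $\PP_\beta$, together with an action of $\G$ on them, by recursion. Once this has been done for $\beta$, we have a set-size symmetric system $\SSS_\beta$ on $\PP_\beta$. We write $\HS_\beta$ for its hereditarily symmetric names, and $\Vdash_\beta$ for its forcing relation.\footnote{In \cite{HPS}, a subscript to $\HS$ bounds the name rank. We do not use that notation.} In the extension by $\SSS_\beta$, let $K_\beta$ be the sum of the class of finite pure sets and of all amalgamation classes of rank less than $\beta$. Let
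\[
\dot K_\beta=\{\langle\dot w,v\rangle\mid \dot w\in\HS_\beta\text{ has name rank}<\rho\ \land\ v\Vdash_\beta\dot w\text{ is a type of }K_\beta\},
\]
where $\rho$ is least such that this is forced to name the set of all types of $K_\beta$. This name is fixed by $\G$.

\begin{definition}
A \emph{condition} is a tuple $p=\langle d_p,E_p,c_p,u_p\rangle$ as follows.
\begin{enumerate}
\item $d_p$ is a domain.
\item $E_p\subseteq d_p\times d_p$ is a finite set of \emph{edges}. An edge is a pair $\langle s,i\rangle$, where $s$ is a node of some height $\beta$ and $i$ is an index of height $\beta+1$. We say that this edge has height $\beta+1$.
\item $c_p\colon d_p\cap T_1\to\QQ$.
\item $u_p(\beta)$ is defined exactly if $d_p$ contains markers of height $\beta+1$. Then $u_p(\beta)=\langle\bar\ell,\dot w\rangle$, where $\bar\ell$ lists these markers without repetition, $\dot w\in\dom\dot K_\beta$, and $p\res\beta\Vdash_\beta$ ``$\dot w$ is a type of $K_\beta$ in $|\bar\ell|$ variables''.
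\end{enumerate}
Here $p\res\beta$ is obtained by discarding all indices of height greater than $\beta$, along with the data that concern them. We regard $\dot w$ as a type in the variables $\bar\ell$. By substitution, $p$ thus \emph{assigns} a type to every tuple of markers from $\bar\ell$.

We let $q\le p$ if $d_q\supseteq d_p$, $E_q\cap(d_p\times d_p)=E_p$, $c_q(t)\le c_p(t)$ for $t\in\dom c_p$, and for $\beta\in\dom u_p$, the condition $q\res\beta$ forces that $q$ and $p$ assign the same type to the markers of height $\beta+1$ in $d_p$.

$\PP_\alpha$ consists of the conditions $p$ with $d_p\subseteq I_\alpha$, and $\PP=\bigcup_\alpha\PP_\alpha$.
\end{definition}

Although $d_p$ may be infinite, $p$ thus promises that the finitely many edges in $E_p$ will be the only edges within $d_p$. An element $\pi\in\G$ acts on $p$ by moving all indices, and by replacing $\langle\bar\ell,\dot w\rangle$ with $\langle\pi\bar\ell,\pi\dot w\rangle$. Inductively, this is an automorphism of each $\PP_\alpha$, and it depends only on $\pi\res I_\alpha$. Let $\SSS=\langle\PP,\G,\F\rangle$. Then $\HS_\alpha$ consists of the $\PP_\alpha$-names in $\HS$, and $\HS=\bigcup_\alpha\HS_\alpha$.

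\begin{lemma}\label{lem:low}
For $\beta\ge1$, every name in $\HS_\beta$ has a support contained in $I_\beta$.
\end{lemma}

\begin{proof}
Let the domain $d$ support $\dot x\in\HS_\beta$. Then $d\cap I_\beta$ is a domain. Suppose that $\pi$ fixes it pointwise. From a word for $\pi$, delete the generators that act trivially on $I_\beta$. The resulting $\pi'$ agrees with $\pi$ on $I_\beta$. It moves no marker of height greater than $\beta$, and changes no coordinate $\ge\beta$ of a node. Hence $\pi'\in\fix(d)$, and $\pi\dot x=\pi'\dot x=\dot x$.
\end{proof}

\section{Amalgamating Conditions}

In this section, we give a criterion for compatibility (Lemma \ref{lem:amal}), and use it to show that conditions can be made compatible by automorphisms which fix everything below a given height (Lemma \ref{lem:sep}).

If $v\in\PP_\alpha$ and $v\le p\res\alpha$, let $p\wedge v$ be the result of replacing the part of $p$ of height at most $\alpha$ by $v$, keeping all other data of $p$. By induction on $\gamma$, $(p\wedge v)\res\gamma$ is a condition below $p\res\gamma$. So $p\wedge v$ is a common extension of $p$ and $v$. In particular, $\PP_\alpha$ is a complete suborder of $\PP$.

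\begin{lemma}\label{lem:amal}
Conditions $q$ and $r$ are compatible provided that the following hold.
\begin{enumerate}
\item[(a)] They have the same edges within $d_q\cap d_r$.
\item[(b)] $c_q(t)$ and $c_r(t)$ are compatible for every $t\in d_q\cap d_r\cap T_1$.
\item[(c)] For every $\beta$, each common extension of $q\res\beta$ and $r\res\beta$ in $\PP_\beta$ forces that $q$ and $r$ assign the same type to their common markers of height $\beta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction on $\alpha$ that $q\res\alpha$ and $r\res\alpha$ have a common extension in $\PP_\alpha$. For $\alpha\le1$, use (b).

Let $\alpha=\beta+1>1$, and let $v$ be a common extension in $\PP_\beta$. If there are markers of height $\alpha$ in $d_q\cup d_r$, then by (c) and amalgamation in $K_\beta$, we may strengthen $v$ so that it forces some $\dot w\in\dom\dot K_\beta$ to extend the types given by both conditions. Add to $v$ the indices and edges of height $\alpha$ of $q$ and $r$, and the type $\dot w$ if there is one. By (a), this extends both $q\res\alpha$ and $r\res\alpha$.

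If $\alpha$ is a limit, choose $1\le\beta<\alpha$ above the heights of the finitely many markers and edges of $q\res\alpha$ and $r\res\alpha$. Take a common extension in $\PP_\beta$, and add the remaining nodes of $q\res\alpha$ and $r\res\alpha$, with no further edges.
\end{proof}

A condition $p$ is \emph{closed} if $d_p$ supports all the names in $u_p$. In this case, $d_p$ supports $p$.

\begin{lemma}\label{lem:closed}
If $p\in\PP_\alpha$ and $e\subseteq I_\alpha$ is finite, then there is a closed $q\le p$ in $\PP_\alpha$ with $e\subseteq d_q$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, the case $\alpha\le1$ being trivial. Let $\alpha=\beta+1>1$. If $d_p\cup e$ has markers of height $\alpha$, find $v\le p\res\beta$ forcing that some $\dot w\in\dom\dot K_\beta$ is a type in these markers that extends the type given by $p$, if any. Otherwise let $v=p\res\beta$. By Lemma \ref{lem:low} and induction, strengthen $v$ to a closed condition in $\PP_\beta$ whose domain contains $\cl(e)\cap I_\beta$ and a support for $\dot w$. Now add the indices of height $\alpha$ in $d_p\cup e$, the edges of $p$ of height $\alpha$, and $\dot w$.

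For limit $\alpha$, choose $1\le\beta<\alpha$ above the heights of all markers in $d_p\cup e$ and all edges of $p$. Apply the induction hypothesis to $p\res\beta$ and generators of $\cl(e)\cap I_\beta$, and then add the remaining nodes of $d_p\cup\cl(e)$.
\end{proof}

\begin{lemma}\label{lem:move}
For any domains $d,d',d''$ and any $\alpha$, there is $\pi\in\G$ which fixes $d\cup I_\alpha$ pointwise, such that $\pi[d']\cap d''\subseteq d\cup I_\alpha$.
\end{lemma}

\begin{proof}
Let $F=d\cup I_\alpha$. For a node $t\in d'\setminus F$, let $\beta\ge1$ be least with $t\res\beta\notin F$. Then $\beta>\alpha$. If $\beta$ were a limit, one of the finitely many generators of $d$ would extend $t\res\gamma$ for cofinally many $\gamma<\beta$, giving $t\res\beta\in d$. So $t\res\beta$ has the form $s^\frown m$.

Only finitely many nodes $s^\frown m$ arise in this way. For each of them, choose $n$ with $s^\frown n\notin d\cup d'\cup d''$, using a different $n$ each time. All of the nodes $s^\frown m$ and $s^\frown n$ are minimal outside $F$, and hence pairwise incomparable. The product of the swaps $\tau_{s,m,n}$ therefore fixes $F$, and moves every node of $d'\setminus F$ out of $d''$. The finitely many markers in $d'\setminus F$ are moved out of $d''$ by transpositions with unused markers.
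\end{proof}

\begin{lemma}\label{lem:sep}
Let $p$ be closed, let $q,r\le p$, and let $\alpha$ be an ordinal. Assume that
\begin{enumerate}
\item $r\res\alpha\le q\res\alpha$,
\item $q$ and $r$ have the same edges $\langle s,i\rangle$ with $s\in d_q\cap d_r$ of height $\alpha$ and $i\in d_p$,
\item $c_q(t)$ and $c_r(t)$ are compatible for $t\in d_p\cap T_1$.
\end{enumerate}
Then there is $\pi\in\G$ fixing $d_p\cup I_\alpha$ pointwise, such that $\pi r$ is compatible with $q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:move}, take such a $\pi$ with $\pi[d_r]\cap d_q\subseteq d_p\cup I_\alpha$. Then $(\pi r)\res\alpha=r\res\alpha$ and $\pi r\le\pi p=p$. We check the hypotheses of Lemma \ref{lem:amal} for $q$ and $\pi r$.

Within their common domain, they agree on edges of height at most $\alpha$ by (1), and on edges of height $\alpha+1$ by (2). Any higher edge has both ends in $d_p$, where both conditions agree with $p$. Clause (b) follows from (1) if $\alpha\ge1$, and from (3) if $\alpha=0$. Clause (c) follows from (1) for $\beta<\alpha$. For $\beta\ge\alpha$, the common markers of height $\beta+1$ lie in $d_p$, and both conditions extend $p$.
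\end{proof}

\section{Preserving \texorpdfstring{$\GB$}{GB}}

In this section, we show that $\SSS$ is tame, and verify Theorem \ref{th:main}(2). The powerset axiom needs a direct argument, since the criterion for it in \cite{HPS} requires $\PP$ itself to be tame. By Proposition \ref{prop:morris} below, this is impossible over a model of choice.

\begin{lemma}
$\SSS$ is stratified and combinatorially pretame.
\end{lemma}

\begin{proof}
The $\G$-invariant sets $\PP_\alpha$ witness stratification. Let $\langle D_i\mid i\in I\rangle$ be a symmetric sequence of dense classes, as witnessed by $\fix(e)$. Choose $\alpha$ with $e\subseteq I_\alpha$ and $I\subseteq\HS_\alpha$. By Collection, there is $\beta$ such that for all $i\in I$, every condition in $\PP_\alpha$ has an extension in $D_i\cap\PP_\beta$.

Given any $q$ and $i$, take $r\le q\res\alpha$ in $D_i\cap\PP_\beta$. Lemma \ref{lem:sep}, with $p=\one$, yields $\pi$ fixing $I_\alpha$ such that $\pi r$ is compatible with $q$. This $\pi$ fixes $e$ and $i$, so $\pi r\in D_i\cap\PP_\beta$. Thus each set $D_i\cap\PP_\beta$ is predense in $\PP$.
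\end{proof}

So Fact \ref{fact:hps} applies, and we write $\Vdash$ for the forcing relation of $\SSS$.

\begin{lemma}
$\SSS$ preserves the powerset axiom.
\end{lemma}

\begin{proof}
Let $\dot X\in\HS_\alpha$ with $\alpha\ge1$, and let $\dot Y\in\HS$. By Lemma \ref{lem:closed}, densely many conditions $p$ are closed and such that $d_p$ supports $\dot X$ and $\dot Y$. For such $p$, let
\[
\dot Y_p=\{\langle\dot x,v\rangle\in\dom\dot X\times\PP_{\alpha+1}\mid\text{every }r\le p,v\text{ forces }\dot x\in\dot Y\}.
\]
This name is supported by $d_p$, and $p\Vdash\dot Y_p\subseteq\dot Y$.

Conversely, suppose that $\dot x\in\dom\dot X$ and that $q\le p$ forces $\dot x\in\dot Y$. Let $v=q\res(\alpha+1)$. If some $r\le p,v$ forced $\dot x\notin\dot Y$, then $q$ and $r$ would satisfy the hypotheses of Lemma \ref{lem:sep}. The resulting $\pi$ fixes $\dot x$ and $\dot Y$, so $\pi r$ would force $\dot x\notin\dot Y$ while being compatible with $q$. Hence $\langle\dot x,v\rangle\in\dot Y_p$. It follows that $p\Vdash\dot Y\cap\dot X\subseteq\dot Y_p$.

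Let $S$ be the set of all names in $\HS$ that are subsets of $\dom\dot X\times\PP_{\alpha+1}$. Then $S^\bullet\in\HS$, and we have shown that every subset of $\dot X$ is forced to belong to $S^\bullet$. Separation finishes the proof.
\end{proof}

From now on, $G$ is an $\SSS$-generic filter over the ground model $M$, and $N$ is the collection of sets of the resulting extension.

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Let $Y=\dot Y^G$ be a subset of $x\in M$. The closed conditions whose domain contains a fixed support for $\dot Y$ form a symmetric dense class, so we may pick such a $p\in G$. Let $e=d_p\cap T_1$. The functions $c_q\res e$, for $q\le p$ in $G$, generate a filter $H\subseteq\QQ^e$. It is generic over $M$, because dense subsets of $\QQ^e$ lift to symmetric dense classes. We claim that
\[
Y=\{y\in x\mid(\exists q\le p)(c_q\res e\in H\ \land\ q\Vdash\check y\in\dot Y)\},
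\]
so that $Y\in M[H]$. The inclusion from left to right is the truth lemma. If $q$ witnesses that $y$ belongs to the right hand side, and $r\le p$ in $G$ forces $\check y\notin\dot Y$, then Lemma \ref{lem:sep} with $\alpha=0$ gives a contradiction as in the previous proof.
\end{proof}

\section{Tight limits}

In this section, we complete the proof of Theorem \ref{th:main}. Since $\PP_\beta$ is a $\G$-invariant complete suborder, $G\cap\PP_\beta$ is $\SSS_\beta$-generic. So $N_\beta=\{\dot x^G\mid\dot x\in\HS_\beta\}$ is a transitive model of $\ZF$, and $N$ is the increasing union of the $N_\beta$. If $\varphi$ is absolute between transitive models of $\ZF$ and has parameters in $\HS_\beta$, then $p\Vdash\varphi$ if and only if $p\res\beta\Vdash_\beta\varphi$. For the forward direction, consider $p\wedge v$ for $v\le p\res\beta$ forcing $\neg\varphi$.

We first represent indices by sets. Define recursively
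\begin{align*}
\dot a_t&=\{\langle\check z,p\rangle\mid z\in\QQ\land p\in\PP_1\land t\in d_p\land c_p(t)\le z\}&&\text{for }t\in T_1,\\
\dot a_i&=\{\langle\dot a_s,p\rangle\mid p\in\PP_{\beta+1}\land\langle s,i\rangle\in E_p\}&&\text{for $i$ of height }\beta+1>1,\\
\dot a_t&=\langle\dot a_{t\res\beta}\mid1\le\beta<\lambda\rangle^\bullet&&\text{for $t$ of limit height }\lambda,
\end{align*}
where the last line denotes the canonical name for a sequence. Then $\pi\dot a_i=\dot a_{\pi i}$, and hence $\dot a_i\in\HS$. Let $a_i=\dot a_i^G$.

\begin{lemma}\label{lem:distinct}
If $i\ne j$ have the same height, then $\one\Vdash\dot a_i\ne\dot a_j$.
\end{lemma}

\begin{proof}
We use induction on the height. At height $1$, since $\QQ$ is atomless, densely many $p$ have $c_p(i)$ and $c_p(j)$ incompatible. At height $\beta+1>1$, let $i,j\in d_p$ and pick $s\in T_\beta\setminus d_p$. Extend $p$ by adding $\cl(\{s\})$ and the single edge $\langle s,i\rangle$. By induction, this forces $\dot a_s\in\dot a_i\setminus\dot a_j$. Distinct nodes of limit height have distinct proper initial segments.
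\end{proof}

Fix $\beta\ge1$. For the rest of the construction, ``marker'' means marker of height $\beta+1$. Let $B$ be the set of all $a_m$ for markers $m$. By Lemma \ref{lem:closed}, the conditions in $G$ assign a unique type of $K_\beta$ to each tuple of markers. By Lemma \ref{lem:distinct}, this induces a function on $B^{<\omega}$. Both $B$ and this function have $\G$-invariant names in $\HS_{\beta+1}$. For the function, take all pairs $\langle\langle\dot a_{\bar m},\dot w\rangle^\bullet,p\rangle$ such that $p\in\PP_{\beta+1}$, $\dot w\in\dom\dot K_\beta$, and $p\res\beta$ forces that $p$ assigns $\dot w$ to $\bar m$.

The assigned types cohere under substitution of variables. We may therefore identify $a_m$ and $a_n$ whenever the type of $\langle m,n\rangle$ says that they are equal. This yields a structure $A_\beta\in N$ in which every tuple has its assigned type.

\begin{lemma}\label{lem:tight}
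In $N$, $A_\beta$ is a tight limit of $K_\beta$.
\end{lemma}

\begin{proof}
Let $\bar m$ be a tuple of markers in $d_p$. Suppose that $p\res\beta$ forces $\dot w(\bar x,y)$ to be a type of $K_\beta$ that extends the type assigned to $\bar m$. Pick a marker $n\notin d_p$. By amalgamation, some $v\le p\res\beta$ forces a name in $\dom\dot K_\beta$ to extend both $\dot w(\bar m,n)$ and the type in $u_p(\beta)$. Add $n$ to $p\wedge v$, and use this name as the type at $\beta$. The result is an extension of $p$ that assigns $\dot w$ to $\langle\bar m,n\rangle$. So $A_\beta$ is a limit of $K_\beta$. Note that this extension has no new edges of height $\beta+1$.

For tightness, let $\dot Z\in\HS$ be a name for a subset of $B$ that is a union of equivalence classes. Let $p$ be closed and such that $d_p$ supports $\dot Z$, and let $\bar\ell$ list the markers in $d_p$. We show that $p$ forces membership in $\dot Z$ to depend only on the type over $a_{\bar\ell}$.

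Otherwise, there are $q\le p$ and markers $n,n'\in d_q$ such that $q$ forces that $\langle\bar\ell,n\rangle$ and $\langle\bar\ell,n'\rangle$ have the same type, that $\dot a_n\in\dot Z$, and that $\dot a_{n'}\notin\dot Z$. By the first paragraph, we can add two new markers that are declared equal to $n$ and $n'$ respectively. We may thus assume that $n$ and $n'$ are distinct, lie outside $d_p$, and belong to no edge of $q$.

By Lemma \ref{lem:move}, there is $\pi_0$ fixing $d_p\cup I_\beta$ with $\pi_0[d_q]\cap d_q\subseteq d_p\cup I_\beta$. Let $\pi$ be $\pi_0$ followed by the transposition of $\pi_0n$ and $n'$. Then $\pi$ fixes $d_p\cup I_\beta$, $\pi n=n'$, and
\[
\pi[d_q]\cap d_q\subseteq d_p\cup I_\beta\cup\{n'\}.
\]
We apply Lemma \ref{lem:amal} to $q$ and $\pi q$. They are identical up to height $\beta$, and both extend $p$. They have the same edges from $T_\beta$ to $d_p$, and neither has an edge to $n'$. This gives (a), (b), and (c) at all stages other than $\beta$. At $\beta$, the common markers are $\bar\ell$ and $n'$. Since $\pi$ fixes $\HS_\beta$ pointwise, $\pi q$ assigns to $\langle\bar\ell,n'\rangle$ the type that $q$ assigns to $\langle\bar\ell,n\rangle$. The condition $q$, and hence $q\res\beta$, forces that this is also the type that $q$ assigns to $\langle\bar\ell,n'\rangle$.

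So $q$ and $\pi q$ are compatible. But $\pi q\Vdash\dot a_{n'}\in\dot Z$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Let $K\in N$ be an amalgamation class. Choose $\beta$ above the rank of $K$ such that $K\in N_\beta$. By absoluteness, $K$ is a summand of $K_\beta$. By Lemma \ref{lem:tight}, the corresponding part of $A_\beta$ is a tight limit of $K$ in $N$.
\end{proof}

We now choose $\QQ$ so as to preserve a given rank initial segment. The distributivity argument is a variant of the standard ones of Vop\v enka and Easton.

\begin{proof}[Proof of Theorem \ref{th:cons}]
Over $\ZF$, a $\Sigma_2$ sentence is equivalent to one of the form $\exists\alpha\,(V_\alpha\models\psi)$. Suppose that such a sentence holds, as witnessed by $\alpha$. Let $X=V_\lambda$ for a limit ordinal $\lambda>\alpha$, and work in $L(X)$, with its definable classes. Here every set is ordinal definable from an element of $X$. Enumerate the ordinal definable subsets of $X\times X$ canonically, in order type $\theta$. Let $\kappa>\theta$ be regular in $\HOD$, and let $\QQ=\mathrm{Add}(\kappa,1)^{\HOD}$.

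Let $\langle D_x\mid x\in X\rangle$ be a family of dense open subsets of $\QQ^n$. There is an ordinal definable family $\langle D_{a,x}\mid a,x\in X\rangle$ of dense open sets such that for some $a$, we have $D_{a,x}=D_x$ for all $x$. Let $S_q=\{\langle a,x\rangle\mid q\in D_{a,x}\}$. These sets are ordinal definable, they increase as $q$ gets stronger, and the map sending $q$ to the position of $S_q$ in our enumeration lies in $\HOD$.

In $\HOD$, $\QQ^n$ is ${<}\kappa$-closed, and there is no injection from $\kappa$ into $\theta$. So every condition has an extension $q$ such that $S_r=S_q$ for all $r\le q$. By density, $S_q=X\times X$, so $q\in\bigcap_xD_x$. Thus $\QQ^n$ adds no subsets of $X$.

By Theorem \ref{th:main}, the system for $\QQ$ forces $\ZF+\FP$ and leaves $V_\alpha$ unchanged. Hence every $\Sigma_2$ sentence that is consistent with $\ZF$ is consistent with $\ZF+\FP$.
\end{proof}

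For example, if the axiom of determinacy is consistent with $\ZF$, then it is consistent with $\ZF+\FP$.

\section{Eliminating atoms}

In this section, we prove Theorem \ref{th:atoms}. The point is that the Scott invariants of a structure with atoms are pure sets.

\begin{proof}[Proof of Theorem \ref{th:atoms}]
Assume (1), and let $W$, $A$ and $\gamma$ be as in (2). Work in $W$. Consider $\langle R_\gamma(A),\in\rangle$, with a unary predicate for each level $R_\beta(A)$, $\beta\le\gamma$, and for the singleton of each pure element. Define
\[
s_0(\bar a)=\tp(\bar a),\qquad s_{\xi+1}(\bar a)=\langle s_\xi(\bar a),\{s_\xi(\bar a,b)\mid b\in R_\gamma(A)\}\rangle,
\]
and let $s_\lambda(\bar a)=\langle s_\xi(\bar a)\mid\xi<\lambda\rangle$ at limits. All values are pure sets. The induced equivalence relations on tuples decrease, so by Hartogs' theorem they stabilize at some $\rho$. At that stage, they form a back-and-forth system.

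Add a relation symbol for each value of $s_\rho$ on nonempty tuples, and call the resulting structure $\mathfrak A$. If $\tp(\bar a)=\tp(\bar a')$ in $\mathfrak A$, then for every $b$ there is $b'$ with $\tp(\bar a,b)=\tp(\bar a',b')$. It follows that the finite substructures of $\mathfrak A$ determine an amalgamation class $K$, of which $\mathfrak A$ is a limit. Since $K$ is a pure set, $K\in M$. Let $\mathfrak B$ be a tight limit of $K$ in $M$, and let $B$ be its level $0$.

The structures $\mathfrak A$ and $\mathfrak B$ are back-and-forth equivalent. Hence in $\mathfrak B$, the members of level $0$ have no elements, and extensionality holds for all other members. The levels increase continuously up to level $\gamma$, which is all of $\mathfrak B$, and the elements of a member of level $\beta+1$ lie in level $\beta$. By recursion on levels, $\mathfrak B$ collapses onto a transitive part of $R_\gamma[B]^M$. The element named by a pure set collapses to that set. It remains to show that the collapse is onto.

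Let $\beta<\gamma$, and let $Z\in M$ be a subset of level $\beta$ of $\mathfrak B$. By tightness, there are $\bar a$ and a set $S\in M$ of types with $Z=\{b\mid\tp(\bar a,b)\in S\}$. Pick $\bar a'$ in $\mathfrak A$ of the same type as $\bar a$. As $S\in W$, the set
\[
z'=\{b'\in R_\beta(A)\mid\tp(\bar a',b')\in S\}
\]
is a member of $R_{\beta+1}(A)^W$. Pick $z\in\mathfrak B$ with $\tp(\bar a,z)=\tp(\bar a',z')$. Every $b\in\mathfrak B$ can be matched with some $b'$ such that $\tp(\bar a,z,b)=\tp(\bar a',z',b')$. So $z$ is a set of level $\beta+1$ whose elements in $\mathfrak B$ are exactly the members of $Z$. By induction on $\beta$, the collapse is onto, and (2) follows.

Now assume (2), and let $K\in M$ be an amalgamation class. Let $g$ be generic over $M$ for the collapse that makes the transitive closure of $K$ countable. In $M[g]$, the usual construction gives a countable limit $\mathfrak A$ of $K$. Any two countable limits with distinguished tuples of the same type are isomorphic there. Form the universe over $M[g]$ that has the elements of $\mathfrak A$ as atoms. Let $W$ consist of the sets that are hereditarily definable in it from $\mathfrak A$, finitely many atoms, and elements of $M$, using $M$ as a predicate. Then $W\models\ZFA$, $M\subseteq W$ and $\mathfrak A\in W$.

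A subset of $M$ that is defined in this way from $\mathfrak A$ and $\bar a$ can be defined in $M[g]$ from $\tp(\bar a)$ and other elements of $M$. By homogeneity of the collapse, it belongs to $M$. By induction on rank, the pure sets of $W$ are therefore those of $M$. A set of atoms that is defined from $\mathfrak A$ and $\bar a$ is invariant under the automorphisms of $\mathfrak A$ that fix $\bar a$, so $\mathfrak A$ is tight in $W$. For a large enough limit ordinal $\gamma$, the structure $R_\gamma(A)^W$ thus satisfies that $K$ has a tight limit. By (2), so does some $R_\gamma[B]^M$, and this gives a tight limit of $K$ in $M$.
\end{proof}

\section{Atomic models}\label{sec:atomic}

In this section, we work in $\ZF$ and consider the existence of limits without regard to tightness. Let $T$ be a consistent complete theory. A formula is \emph{complete} if it is consistent with $T$ and decides every formula in the same variables modulo $T$. We say that $T$ has \emph{dense isolated types} if every formula consistent with $T$ follows from a complete formula modulo $T$. A model of $T$ is \emph{atomic} if each of its tuples satisfies a complete formula.

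\begin{proposition}\label{prop:amt}
Every amalgamation class has a limit if and only if every consistent complete theory with dense isolated types has an atomic model.
\end{proposition}

\begin{proof}
Let $T$ be such a theory, which we may take to be relational. Introduce a relation symbol for each formula with a nonempty list of variables. Each complete formula describes a finite structure in this language. Suppose that two complete formulas agree on their common variables. Their conjunction is then consistent with $T$, and so follows from a complete formula. Thus we obtain an amalgamation class. In any limit, each new symbol defines the formula it stands for. This follows by induction on formulas, using density and the extension property for existential quantifiers. So the limit is an atomic model of $T$.

Conversely, let $K$ be an amalgamation class. Collapse its transitive closure to be countable, take its countable limit, and add a relation symbol $U_w$ for the realizations of each type $w$ of $K$. The theory $T$ of this structure lies in the ground model, by uniqueness of the limit and homogeneity of the collapse. The formulas $U_w(\bar x)$ are complete, and every formula consistent with $T$ follows from one of them. So in an atomic model of $T$, every nonempty tuple satisfies some $U_w$. Since $T$ contains $U_w(\bar x)\to\exists y\,U_{w'}(\bar x,y)$ whenever $w'$ extends $w$, such a model yields a limit of $K$.
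\end{proof}

The statement realized by the Morris model is a single instance of the existence of limits. The use of eventually different branches below follows \cite{KMorris}.

\begin{proposition}\label{prop:morris}
Assume that every amalgamation class has a limit. Then every nonempty set $X$ is an image of the powerset of a countable union of countable sets. Consequently, countable choice fails in every outer model of $\ZF$ with the same ordinals.
\end{proposition}

\begin{proof}
Consider structures that are partitioned into sets $A_n$ and $F_n$ for $n<\omega$, and $C_x$ for $x\in X$, with the following properties.
\begin{itemize}
\item Each $f\in F_n$ determines a bijection $k\mapsto f(k)$ from $\omega$ onto $A_n$, and any two of these bijections differ in only finitely many places.
\item Each $c\in\bigcup_xC_x$ determines a sequence $\langle c(n)\mid n<\omega\rangle$ with $c(n)\in A_n$. The sequences given by distinct elements agree in only finitely many places.
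\end{itemize}
We express this with unary functions $f\mapsto f(k)$ and $c\mapsto c(n)$, which are the identity elsewhere. In a finitely generated structure, only finitely many $F_n$ are nonempty, $A_n$ is finite if $F_n$ is empty, and for almost all $n$, the set $A_n$ consists of the values $c(n)$.

Let $S_1$ and $S_2$ be finitely generated structures whose intersection is a finitely generated, possibly empty, substructure $S_0$. To amalgamate them, take their union and make the following identifications, for those $n$ where $F_n$ is empty in $S_0$.
\begin{itemize}
\item If $F_n$ is nonempty in just one $S_i$, embed the finite set $A_n$ of the other structure into that of $S_i$, over $S_0$.
\item If there are $f_i\in F_n$ in $S_i$ for both $i$, identify the two sets $A_n$ by a finite modification of the bijection $f_1(k)\mapsto f_2(k)$ which fixes the finitely many points from $S_0$.
\end{itemize}
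This concerns only finitely many $n$. For any other $n$, sequences from $S_1\setminus S_0$ and $S_2\setminus S_0$ can agree at $n$ only in a point of $S_0$, which happens only finitely often. So the result is an amalgam.

Replacing atomic formulas by relation symbols and passing to finite substructures, we obtain an amalgamation class. In its limit, the extension property makes the functions total, and makes all the sets $F_n$ and $C_x$ nonempty. The two required properties are inherited from finitely generated substructures. So each $A_n$ is countable. The ranges of the sequences $c$ are distinct subsets of $\bigcup_nA_n$, and sending the range of $c\in C_x$ to $x$ is a partial surjection onto $X$.

In an outer model of countable choice, all of these unions would be countable. Its reals would then map onto every nonzero ordinal, which is impossible.
\end{proof}

\begin{corollary}
The statement that every consistent complete theory with dense isolated types has an atomic model is consistent with $\ZF$, if $\ZF$ is consistent. It is refutable from countable choice.\hfill$\qed$
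\end{corollary}

\section{Final remarks and open questions}

Our results do not settle the questions at the end of \cite{HPS}, which concern the presentation of a given symmetric extension rather than its theory. We close with three questions about $\FP$ itself.

The proof of Theorem \ref{th:atoms} uses tightness in an essential way, while Section \ref{sec:atomic} does not use it at all.

\begin{question}
If every amalgamation class has a limit, does $\FP$ follow?
\end{question}

A name for an amalgamation class need not give an amalgamation class of names, since choosing a name for an amalgam below a given condition requires some form of mixing.

\begin{question}
Is $\FP$ preserved by set forcing?
\end{question}

By Proposition \ref{prop:morris}, $\FP$ is incompatible with dependent choice. It has a natural analogue for classes of countable structures that are closed under unions of countable chains, with countable tuples in the definition of tightness. Our limit steps use the finiteness of conditions, and do not apply to it.

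\begin{question}
Can this analogue be forced over every model of $\GB$ with dependent choice, while preserving dependent choice?
\end{question}

\end{document}
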